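\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\TeV}{\,\mathrm{TeV}}

\title{Dark Matter in the Type Ib Seesaw Model:\\
a GeV-scale Dirac neutrino portal out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The type Ib seesaw links a GeV-scale Dirac neutrino to the freeze-in of a dark
fermion $\chi$ and a dark scalar $\phi$. Existing results assume that this
neutrino is in equilibrium, and find that the link is lost at small seesaw
couplings $Y_{1,2}$, where the relic abundance fixes the portal coupling $y$
alone. We instead solve for the momentum distribution of each neutrino
chirality. We obtain the limiting yields analytically, with quantum statistics
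and for any dark mass ratio, and derive a sharp two-sided bound on
$y^2(Y_1^2+Y_2^2)$ that holds for all seesaw couplings. Once
$\sqrt{m_\phi m_\chi}$ exceeds a scale of order $100\TeV$, the neutrino Yukawa
processes dominate down to the smallest couplings allowed by the neutrino
masses. For lighter dark sectors the relation for $y$ alone survives only in a
finite window, where one chirality is thermal and the required $y^4$ is about
three times larger. The relic abundance also sets a lower limit on the
active-sterile mixing, whichever process dominates.
\end{abstract}

\section{Introduction}\label{sec:Intro}

Heavy neutrinos that generate the light neutrino masses can also produce dark
matter (DM) by freeze-in~\cite{Hall}, if they couple to a dark fermion $\chi$
and a dark scalar $\phi$~\cite{CK,Becker}. The type Ib seesaw~\cite{HK} allows
such a neutrino to be light enough for laboratory searches. For this model,
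Chianese, Fu and King~\cite{CFK,Fu} found that the observed abundance requires
\begin{equation}
y^2(Y_1^2+Y_2^2)\simeq 2.1\times10^{-22}\,\frac{m_\phi}{m_\chi}
\qquad\text{or}\qquad
y^4\simeq 3.9\times10^{-23}\,\frac{m_\phi}{m_\chi},
\label{eq:old}
\end{equation}
where $y$ is the portal coupling and $Y_{1,2}$ are the seesaw couplings. The
first relation applies when lepton-Higgs scattering dominates, which they find
for $Y_1^2+Y_2^2\gtrsim2\times10^{-11}\sqrt{m_\phi/m_\chi}$. The second applies
at smaller couplings, where heavy neutrino annihilation dominates. However,
this calculation assumes that all four states of the heavy neutrino are in
equilibrium, although only the seesaw couplings can bring them there.

DM production from a mediator that is itself out of equilibrium is known as
sequential freeze-in. It was introduced for dark photons by Hambye et
al.~\cite{Hambye}. They noted that the abundance then depends on a product of
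couplings, and observed that this regime merges with ordinary freeze-in for
heavy DM. The physical picture below is theirs. Non-thermal momentum effects
were studied for scalar mediators in Refs.~\cite{Belanger,CH}. For the neutrino
portal, the closest work is that of Li and Xu~\cite{LX}. Their formulae for a
light non-thermal neutrino take nearly degenerate dark masses and treat
$n_N/n_N^{\rm eq}$ as a constant input. Coupled Boltzmann equations have also
been solved for type I seesaw benchmarks~\cite{Feng}.

Here we follow the heavy neutrino distribution while the DM is being produced.
The main result, Eq.~\eqref{eq:main}, replaces the two limits in
Eq.~\eqref{eq:old} by one inequality. It covers all seesaw couplings, all dark
mass ratios and any momentum dependence of the neutrino production rate,
including the crossover where neither the equilibrium nor the sequential
approximation holds. It gives the sharp mass threshold above which annihilation
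cannot dominate. We then correct the second relation in Eq.~\eqref{eq:old} and
derive a lower limit on the neutrino mixing.

\section{Minimal type Ib seesaw model with dark matter}\label{sec:Model}

We use the model of Refs.~\cite{CFK,Fu}. It extends the type II two Higgs
doublet model by three gauge singlets: a Dirac neutrino $\N$, a Dirac fermion
$\chi$ and a complex scalar $\phi$. A $Z_3$ symmetry assigns one doublet to each
chirality of $\N$, and $\chi$ and $\phi$ are odd under an unbroken $Z_2$. The
relevant terms are
\begin{equation}
\mathcal L\supset-Y_{1\alpha}^*\overline{L^c}_\alpha\Phi_1^*\N_L
-Y_{2\alpha}\overline L_\alpha\Phi_2\N_R-M_N\overline{\N_L}\N_R
+y\,\phi\,\overline\chi\N+\text{h.c.}
\end{equation}
We write $Y_i^2=\sum_\alpha|Y_{i\alpha}|^2$, $Y^2=Y_1^2+Y_2^2$ and
$z=m_\chi/m_\phi<1$. The VEVs are $\langle\Phi_i^0\rangle=v_i$, with
$v_1^2+v_2^2=(174\GeV)^2$ and $\tan\beta=v_2/v_1$.

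The light neutrino mass matrix is
$v_1v_2(Y_{1\alpha}^*Y_{2\beta}^*+Y_{1\beta}^*Y_{2\alpha}^*)/M_N$, and its two
non-zero masses sum to $2Y_1Y_2v_1v_2/M_N$~\cite{HK,CFK}. For normal ordering
this sum is $0.059$~eV. The couplings and the total active-sterile mixing
therefore obey\footnote{Ref.~\cite{CFK} quotes half this value of $Y_1Y_2$
because it uses $246\GeV$ in the same mass formula.}
\begin{equation}
Y_1Y_2=\frac{1.95\times10^{-15}}{\sin2\beta}\,\frac{M_N}{\GeV},
\qquad
U^2=\frac{v_1^2Y_1^2+v_2^2Y_2^2}{M_N^2}.
\label{eq:seesaw}
\end{equation}

As in Ref.~\cite{CFK}, we take $m_\phi>m_\chi+M_N$ and a reheating temperature
far above $m_\phi$, and we neglect the quartic couplings of $\phi$. We consider
$M_N=1$--$100\GeV$, $m_\chi\gtrsim100\GeV$, $y\lesssim1$ and $m_\phi\gg T_c$.
Here $T_c\sim1\TeV$ is a temperature above which electroweak breaking and the
Higgs masses can be ignored. All three singlets, including $\N$, start with
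negligible abundance.

We work in leading-order kinetic theory, with massless $L$, $\Phi_i$ and $\N$,
fixed couplings and no back-reaction from the dark sector. The results of
Secs.~\ref{sec:yields} and~\ref{sec:relic} are exact within this framework. The
omitted effects are discussed in Sec.~\ref{sec:valid}.

The Hubble rate is $H=T^2/M_0$ and the entropy density is $c_sT^3$. With
$g_*=110.75$,
\begin{equation}
M_0=6.99\times10^{17}\GeV,\qquad c_s=48.6 .
\end{equation}
Let $\Y$ be the number of $Z_2$-odd particles and antiparticles per unit
entropy. It is unchanged by $\phi\leftrightarrow\chi$ conversions, and each
$\phi$ eventually decays into a dark fermion. The observed
$\Omega h^2=0.120$~\cite{Planck} thus requires
\begin{equation}
m_\chi\Y=\xi\equiv4.37\times10^{-10}\GeV .
\label{eq:obs}
\end{equation}

\section{Dark matter production}\label{sec:DMpro}

Dark particles are created by the neutrino Yukawa processes
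$L\Phi_i\to\chi\phi^*$ and their conjugates, through an off-shell $\N$, and by
the dark sector (DS) processes $\N\overline\N\to\chi\overline\chi,\ \phi\phi^*$.
Only the second class depends on the heavy neutrino population.

\subsection{Heavy neutrino distribution}\label{sec:N}

For $T\gg M_N$ the two chiralities evolve separately, as is familiar from
low-scale leptogenesis~\cite{Hernandez,GL}. Let $f_1$ and $f_2$ be the
occupation numbers of the quanta of $\N_L$ and $\N_R$. Each relaxes to the
Fermi-Dirac distribution $n_F$ at a rate $Y_i^2T\kappa_i(x)$, where $x=k/T$ and
$\kappa_i>0$~\cite{BB,Hernandez}. At fixed $x$,
\begin{equation}
-HT\,\partial_Tf_i=Y_i^2T\kappa_i(x)\,(n_F-f_i).
\end{equation}
The solution that vanishes at high temperature is
\begin{equation}
f_i=n_F(x)\,w(u_i),\qquad w(u)=1-e^{-u},\qquad
u_i=\frac{M_0Y_i^2\kappa_i(x)}{T}.
\label{eq:f}
\end{equation}
We will need only one moment of each rate, and define
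\begin{equation}
A_i=\int_0^\infty dx\,x^{5/2}\kappa_i(x)\,n_F(x),\qquad
A=\max(A_1,A_2),\qquad T_i=A_iM_0Y_i^2 .
\label{eq:A}
\end{equation}
Up to a factor of order one, $T_i$ is the temperature at which chirality $i$
thermalises.

To estimate $A$, write $A_i=\frac32\zeta(3)\,\bar\kappa\,\langle\sqrt x\rangle$.
Here $\bar\kappa$ is the thermal average of $\kappa_i$, and
$\langle\sqrt x\rangle$ is taken over the production spectrum $x^2\kappa_in_F$.
In the Standard Model (SM) plasma~\cite{BB,Hernandez},
\begin{equation}
\bar\kappa=\frac{\pi}{2304\,\zeta(3)}\left[c_{\rm LPM}+2.52\,y_t^2
+(3g^2+g'^2)\left(3.17+\ln\frac1{3g^2+g'^2}\right)\right],
\end{equation}
with $c_{\rm LPM}=4.22$ at $T=10^4\GeV$ and $2.65$ at $10^{10}\GeV$. These give
$\bar\kappa\simeq0.011$ and $0.008$. For the leading-logarithmic shape
$\kappa\propto n_B/(xn_F)$, where $n_B$ is the Bose-Einstein distribution,
$\langle\sqrt x\rangle=1.08$. For $\kappa\propto1/x$ it is $1.40$, and for
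constant $\kappa$ it is $1.71$. This suggests $A\simeq0.016$--$0.034$, and we
quote numbers for $A_1=A_2=0.025$. This value is an estimate, since we have not
recomputed the rate with two doublets. The analytic results hold for any
$\kappa_i$ with finite $A_i$.

\subsection{Analytic yields}\label{sec:yields}

Consider two massless particles, with distributions $f$ and $f'$, that produce
two dark particles. Define
\begin{equation}
W(s)=\frac1{8\pi s}\int dt\,|\mathcal M|^2,\qquad
\W_n=\int_0^\infty ds\,s^{-n}\,W(s),
\end{equation}
with final spins summed and $W=0$ below threshold. Trading the angle between
the incoming momenta for $s$, the number of reactions per unit time and volume
is $\gamma=(64\pi^4)^{-1}\int dk\,dk'ff'\int_0^{4kk'}W\,ds$. Each reaction
creates two dark particles, so $d\Y/dT=-2\gamma/(c_sHT^4)$ and
\begin{equation}
\Y=\frac{M_0}{32\pi^4c_s}\int_0^\infty\frac{dT}{T^4}
\int dx\,dx'\,ff'\int_0^{4xx'T^2}ds\,W(s).
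\label{eq:master}
\end{equation}
Suppose that $ff'=T^{3-2n}h(x)h'(x')$. The integral over $T>\sqrt{s/4xx'}$ then
equals $(4xx'/s)^n/2n$, and the yield factorises:
\begin{equation}
\Y=\frac{4^nM_0}{64\pi^4n\,c_s}\;\W_n\int dx\,x^nh(x)\int dx'\,x'^nh'(x').
\label{eq:fact}
\end{equation}
Thermal initial states correspond to $n=3/2$, for which
\begin{equation}
\int_0^\infty dx\,x^{3/2}n_{B,F}=\frac{3\sqrt\pi}{4}\,c_{B,F},\qquad
c_B=\zeta(5/2)=1.341,\quad c_F=(1-2^{-3/2})\,c_B=0.867 .
\end{equation}
Heavy neutrinos far from equilibrium have $f_i=n_Fu_i$, which corresponds to
$n=5/2$.

\paragraph{Neutrino Yukawa processes.}
Let $K$ be the total momentum and $\Delta=s+m_\chi^2-m_\phi^2$. For one initial
state,
\begin{equation}
|\mathcal M|^2=\frac{2y^2|Y_{i\alpha}|^2}{s^2}
\left[2(p_\chi\!\cdot\!K)(p_L\!\cdot\!K)-s\,p_\chi\!\cdot\!p_L\right],
\end{equation}
whose angular average is $y^2|Y_{i\alpha}|^2\Delta/2s$. Summing over $i$,
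$\alpha$, two isospin components and the conjugate process gives
\begin{equation}
W=\frac{y^2Y^2}{4\pi}\,\frac{\Delta\sqrt{\Delta^2-4sm_\chi^2}}{s^2}.
\end{equation}
With $s=(m_\phi+m_\chi)^2/b^2$ and $d=(1-z)/(1+z)$, its moment is
\begin{equation}
\W_{3/2}=\frac{4y^2Y^2F(z)}{15\pi m_\phi},\qquad
F(z)=\frac{15}{8(1+z)}\int_0^1(1-d\,b^2)\sqrt{(1-b^2)(1-d^2b^2)}\;\mathrm db .
\end{equation}
The end values are $F(0)=1$ and $F(1)=15\pi/64$, and in general
\begin{equation}
\frac1{1+z}\le F(z)\le1 .
\label{eq:F}
\end{equation}
The lower bound holds because the integrand is at least $(1-b^2)^2$. The upper
bound holds because
$\Delta(\Delta^2-4sm_\chi^2)^{1/2}\le\Delta^2-2sm_\chi^2\le(s-m_\phi^2)^2$, so
that $W$ is largest at $m_\chi=0$. Eq.~\eqref{eq:fact} now gives
\begin{equation}
\Y_\nu=\frac{c_Bc_FM_0}{80\pi^4c_s}\,\frac{y^2Y^2F(z)}{m_\phi}.
\label{eq:Ynu}
\end{equation}

\paragraph{Dark sector processes.}
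Let the incoming neutrino and antineutrino be quanta of the chiral fields $i$
and $j$. The squared amplitudes are listed in Tab.~\ref{tab:DS}. For $i=j$ they
agree with Ref.~\cite{LX}. For $i\ne j$ the scalar channel proceeds through the
mass term of the $\chi$ propagator.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
Final state & $|\mathcal M|^2/y^4$ & $I$ & $J$\\ \hline
$\chi\overline\chi$, any $i,j$ & $(t-m_\chi^2)^2/(t-m_\phi^2)^2$ & $1+2z$ & $12+3z$\\
$\phi\phi^*$, $i=j$ & $(tu-m_\phi^4)/(t-m_\chi^2)^2$ & $4+2z$ & $2+8z$\\
$\phi\phi^*$, $i\ne j$ & $m_\chi^2s/(t-m_\chi^2)^2$ & $3z$ & $15z^2$\\ \hline
Total, $i=j$ & & $5+4z$ & $14+11z$\\
Total, $i\ne j$ & & $1+5z$ & $12+3z+15z^2$\\ \hline
\end{tabular}
\caption{Squared amplitudes for $\N_i\overline\N_j$ annihilation and their
moments, normalised as in Eq.~\eqref{eq:IJ}. The last two rows define $I_{ij}$
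and $J_{ij}$.}
\label{tab:DS}
\end{table}

Set $t=-q^2$. For final particles of mass $m$, the physical region is
$s\ge s_0=(q^2+m^2)^2/q^2$, and $tu-m^4=q^2(s-s_0)$. Integrating over $s$ first,
the three rows of the table give
\begin{align}
\W_n^{\chi\chi}&=\frac{y^4}{4\pi n}\,G^{2n+1}_{2,\,2n-2}(m_\phi,m_\chi),\\
\W_n^{\phi\phi,\,i=j}&=\frac{y^4}{4\pi n(n-1)}\,G^{2n+1}_{2,\,2n-2}(m_\chi,m_\phi),\\
\W_n^{\phi\phi,\,i\ne j}&=\frac{y^4m_\chi^2}{4\pi(n-1)}\,G^{2n-1}_{2,\,2n-2}(m_\chi,m_\phi),
\end{align}
where $G^p_{k,l}(m,m')=\int_0^\infty q^p(q^2+m^2)^{-k}(q^2+m'^2)^{-l}dq$. Let
$\Sigma=m+m'$. Starting from $G^2_{1,1}=\pi/2\Sigma$, differentiation in the
masses and the identity $q^2=(q^2+m^2)-m^2$ give, in turn,
\begin{equation}
\begin{gathered}
G^2_{2,1}=\frac{\pi}{4m\Sigma^2},\qquad
G^4_{2,1}=\frac{\pi(m+2m')}{4\Sigma^2},\qquad
G^4_{2,2}=\frac{\pi}{4\Sigma^3},\\
G^4_{2,3}=\frac{3\pi}{16m'\Sigma^4},\qquad
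G^6_{2,3}=\frac{\pi(4m+m')}{16\Sigma^4}.
\end{gathered}
\end{equation}
The moments are therefore rational functions of the masses,
\begin{equation}
\W_{3/2}=\frac{y^4\,I}{24\,m_\phi(1+z)^2},\qquad
\W_{5/2}=\frac{y^4\,J}{480\,m_\phi^3(1+z)^4},
\label{eq:IJ}
\end{equation}
with $I$ and $J$ given in Tab.~\ref{tab:DS}. Using $f_i=n_F$ and $f_i=n_Fu_i$ in
Eq.~\eqref{eq:fact}, the equilibrium and sequential yields for each ordered
pair $(i,j)$ are
\begin{equation}
\Y^{\rm eq}_{ij}=\frac{c_F^2M_0\,y^4I_{ij}}{512\pi^3c_s\,m_\phi(1+z)^2},
\qquad
\Y^{\rm seq}_{ij}=\frac{M_0\,y^4\,T_iT_jJ_{ij}}{2400\pi^4c_s\,m_\phi^3(1+z)^4}.
\label{eq:limits}
\end{equation}

\paragraph{Comparison with published values.}
If some additional interaction keeps $\N$ in equilibrium, the total yield is
$\Y_\nu+\sum_{ij}\Y^{\rm eq}_{ij}$. For $z\to0$ and the SM value $g_*=106.75$,
the two coefficients in Eq.~\eqref{eq:old} then become $1.93\times10^{-22}$ and
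$5.06\times10^{-23}$. These match the micrOMEGAs results $1.9\times10^{-22}$ and
$5.1\times10^{-23}$ in Eqs.~(4.1) and~(4.2) of Ref.~\cite{CFK}. For Boltzmann
statistics, $c_B=c_F=1$, they become $2.2\times10^{-22}$ and
$3.8\times10^{-23}$, close to Eq.~\eqref{eq:old}. For $z=1$ and $c_F=1$, the
$\chi\overline\chi$ channel reproduces Eq.~(3.2) of Ref.~\cite{LX}.

\subsection{Relic abundance for arbitrary seesaw couplings}\label{sec:relic}

We now insert the full distribution~\eqref{eq:f} into Eq.~\eqref{eq:master}.
The equilibrium integrand is non-negative, so after normalisation it defines a
probability measure on $(T,x,x')$. In terms of averages over this measure,
$\Y_{\rm DS}=\sum_{ij}\Y_{ij}$ with
\begin{equation}
\Y_{ij}=\Y^{\rm eq}_{ij}\,\big\langle w(u_i)\,w(u_j')\big\rangle ,
\label{eq:avg}
\end{equation}
where $u_j'$ is evaluated at $x'$. Eq.~\eqref{eq:limits} supplies one moment of
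the measure:
\begin{equation}
a_{ij}^2\equiv\langle u_iu_j'\rangle=\frac{\Y^{\rm seq}_{ij}}{\Y^{\rm eq}_{ij}}
=\frac{16}{75\pi c_F^2}\,\frac{J_{ij}}{I_{ij}}\,\frac{T_iT_j}{(m_\phi+m_\chi)^2}.
\end{equation}

This moment is enough to bound the average. The derivative
$d\ln w/d\ln u=u/(e^u-1)$ is decreasing, so $\ln w$ is concave in $\ln u$. Hence
$w(u)w(u')\le g(uu')$, where $g(p)=w(\sqrt p)^2$. The function $g$ is also
concave, because $g'(p)=e^{-\sqrt p}\,w(\sqrt p)/\sqrt p$ is a product of two
positive decreasing functions. Jensen's inequality, followed by $w(a)\le a$,
gives
\begin{equation}
\Y_{ij}\le\Y^{\rm eq}_{ij}\left(1-e^{-a_{ij}}\right)^2\le\Y^{\rm seq}_{ij}.
\label{eq:Jensen}
\end{equation}
The first bound is asymptotically exact both for $T_i,T_j\ll m_\phi$ and for
$T_i,T_j\gg m_\phi$. To see this, rescale $Y_{1,2}^2$ by $\lambda$. Then
$w(\lambda u)/\lambda$ increases to $u$ as $\lambda\to0$, and $w(\lambda u)$
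increases to $1$ as $\lambda\to\infty$. Monotone convergence applies to
Eq.~\eqref{eq:avg} in both cases.

Next, define the fraction of the observed DM made by the neutrino Yukawa
processes, $\epsilon=m_\chi\Y_\nu/\xi$. By Eq.~\eqref{eq:Ynu},
\begin{equation}
y^2Y^2=\epsilon X_0,\qquad
X_0=\frac{80\pi^4c_s\,\xi}{c_Bc_FM_0F(z)}\,\frac{m_\phi}{m_\chi}
=\frac{2.04\times10^{-22}}{F(z)}\,\frac{m_\phi}{m_\chi}.
\label{eq:X0}
\end{equation}
Since $\Y_\nu\propto y^2$ and $\Y_{\rm DS}\propto y^4$, the ratio
$\R=\xi\,\Y_{\rm DS}/(m_\chi\Y_\nu^2)$ is independent of $y$. The relic
condition~\eqref{eq:obs} reads $\epsilon+\R\epsilon^2=1$, and its positive
solution is
\begin{equation}
\epsilon=\frac{2}{1+\sqrt{1+4\R}}.
\label{eq:eps}
\end{equation}

In Eq.~\eqref{eq:Jensen} we use
$\sum_{ij}J_{ij}T_iT_j\le(AM_0Y^2)^2\max J_{ij}$. The seesaw couplings then
cancel against those in $\Y_\nu^2$, leaving
\begin{equation}
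\R\le\frac{\Lambda^2}{m_\phi m_\chi}\,
\frac{\max(14+11z,\;12+3z+15z^2)}{14\,(1+z)^4F(z)^2},
\label{eq:Rz}
\end{equation}
where
\begin{equation}
\Lambda=\frac{\pi^2A}{c_Bc_F}\sqrt{\frac{112}{3}\,c_s\,\xi M_0}
\simeq160\TeV\times\frac{A}{0.025}.
\label{eq:Lambda}
\end{equation}
By Eq.~\eqref{eq:F}, the denominator of the last factor in Eq.~\eqref{eq:Rz} is
at least $14(1+z)^2$. For $0\le z\le1$ this is no smaller than either entry in
the numerator, so $\R\le\Lambda^2/m_\phi m_\chi$. We conclude that, for all
$Y_1$, $Y_2$ and $z$, the observed abundance requires
\begin{equation}
\boxed{\;
\frac{2X_0}{1+\sqrt{1+4\Lambda^2/(m_\phi m_\chi)}}
\;\le\;y^2\,(Y_1^2+Y_2^2)\;\le\;X_0\;}
\label{eq:main}
\end{equation}
Both constants are sharp. The upper end is approached at large $Y$, where
$\Y_{\rm DS}/y^4$ stays bounded and $\R\to0$. The lower end is approached for
$z\to0$ and $T_{1,2}\ll m_\phi$, when the coupling with the larger $A_i$
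dominates.

\subsection{Constraints on the couplings and the neutrino mixing}\label{sec:res}

\paragraph{Heavy dark sectors.}
The neutrino Yukawa processes make at least half of the DM if and only if
$\R\le2$. They therefore dominate for all seesaw couplings when
\begin{equation}
\sqrt{m_\phi m_\chi}\ge\frac{\Lambda}{\sqrt2}\simeq110\TeV\times\frac{A}{0.025},
\label{eq:thr}
\end{equation}
and for $z\to0$ this threshold cannot be lowered. For
$\sqrt{m_\phi m_\chi}\ge10^3\TeV$, the two ends of Eq.~\eqref{eq:main} differ by
less than $5\%$ over the whole range of $A$ estimated above. The relation
$y^2Y^2\simeq X_0$ then extends down to the smallest value allowed by
Eq.~\eqref{eq:seesaw}, $Y^2\simeq4\times10^{-15}M_N/\mathrm{GeV}$.

As an example, take $M_N=10\GeV$, $\tan\beta=1$, $Y_1=Y_2$, $m_\phi=10^8\GeV$
and $m_\chi=10^5\GeV$. Eq.~\eqref{eq:main} requires $y=2.3\times10^{-3}$.
Eq.~\eqref{eq:old} gives $y=1.4\times10^{-5}$, which produces only
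$4\times10^{-5}$ of the observed abundance.

The derivation of Eq.~\eqref{eq:main} did not use Eq.~\eqref{eq:seesaw}. With
$Y_1=0$ it also describes a single light right-handed neutrino of the ordinary
type I seesaw. For heavy dark sectors, Yukawa dominance thus needs no TeV-scale
neutrino in that case either.

\paragraph{Lighter dark sectors.}
Take $z\ll1$ and $m_\phi m_\chi\ll\Lambda^2$, and let $i$ label the larger of
$T_{1,2}$. The neutrino masses fix the product of the two thermalisation
temperatures,
\begin{equation}
\sqrt{T_1T_2}=\sqrt{A_1A_2}\,M_0Y_1Y_2\simeq34\,M_N/\sin2\beta .
\end{equation}
By Eqs.~\eqref{eq:limits} and~\eqref{eq:Jensen}, the three terms of
$\Y_{\rm DS}$ other than $\Y_{ii}$ sum to at most
$0.7\,(T_1T_2/m_\phi^2)\,\Y_{ii}^{\rm eq}$. So for $m_\phi\gg34M_N/\sin2\beta$
at most one chirality is thermal. The DS yield is then limited to
$I_{ii}/\sum_{jk}I_{jk}=5/12$ of its equilibrium value.

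The crossover $a_{ii}\simeq0.50\,T_i/m_\phi=1$ lies at $Y=Y_a$ below. For
$Y\gg Y_a$ we have $\R\simeq3.2\times10^{-22}\,m_\phi/(m_\chi Y^4)$, which equals
$2$ at $Y=Y_b$:
\begin{equation}
Y_a^2\simeq1.1\times10^{-16}\,\frac{m_\phi}{\GeV},\qquad
Y_b^2\simeq1.3\times10^{-11}\sqrt{\frac{m_\phi}{m_\chi}} .
\end{equation}
Eq.~\eqref{eq:eps} then has three regimes,
\begin{equation}
\begin{aligned}
y^2Y^2&\simeq2.0\times10^{-22}\,\frac{m_\phi}{m_\chi}
&&\text{for }Y^2\gg Y_b^2,\\
y^4&\simeq1.3\times10^{-22}\,\frac{m_\phi}{m_\chi}
&&\text{for }Y_a^2\ll Y^2\ll Y_b^2,\\
y^2Y^2&\simeq2.0\times10^{-22}\,\frac{m_\phi}{m_\chi}\,
\frac{\sqrt{m_\phi m_\chi}}{\Lambda}
&&\text{for }Y^2\ll Y_a^2 .
\end{aligned}
\label{eq:three}
\end{equation}
The coefficient in the second line is independent of $\kappa_i$. It is $3.3$
times that in Eq.~\eqref{eq:old}, mainly through the factor $12/5$ from
chirality and $1/c_F^2$ from Fermi statistics. Its window closes at the
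threshold~\eqref{eq:thr}.

\paragraph{Neutrino mixing.}
Eq.~\eqref{eq:seesaw} gives $U^2\ge\min(v_1^2,v_2^2)\,Y^2/M_N^2$. We combine this
with Eq.~\eqref{eq:main}, using $F\le1$ and $\sqrt{1+4p}\le1+2\sqrt p$, to find
\begin{equation}
U^2\ge6.1\times10^{-18}\;
\frac{\min(\sin^2\beta,\cos^2\beta)}{y^2\left(1+\Lambda/\sqrt{m_\phi m_\chi}\right)}\;
\frac{m_\phi}{m_\chi}\left(\frac{\mathrm{GeV}}{M_N}\right)^2 .
\label{eq:U}
\end{equation}
This limit holds whichever process dominates. In the equilibrium treatment, a
null search only moves the model from the first relation in Eq.~\eqref{eq:old}
to the second. Here it can exclude dark mass spectra.

For instance, take $M_N=1\GeV$, $\tan\beta=1$ and $y\le1$. A limit $U^2<10^{-9}$,
of the order targeted by SHiP~\cite{SHiP}, would exclude
$m_\phi/m_\chi\ge4\times10^8$ as an explanation of the full relic abundance. The
equilibrium treatment allows the same ratio with $y\simeq4\times10^{-4}$.

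\subsection{Size of the omitted effects}\label{sec:valid}

The first effect below is bounded explicitly. For the others we give
order-of-magnitude estimates.

\paragraph{Low temperatures.}
Below $T_c$, Eq.~\eqref{eq:f} no longer applies, but we can still use
$f_i\le n_F$. Only $\N\overline\N\to\chi\overline\chi$ can remain active, and it
too is exponentially suppressed if $m_\chi\gg T_c$. Otherwise $z\ll1$. From
$0\le m_\chi^2-t\le s$ we get $W\le y^4s^2/(24\pi m_\phi^4)$ for each pair
$(i,j)$. Eq.~\eqref{eq:master} then bounds the late contribution:
\begin{equation}
\delta\Y\le\left(\frac{7\pi^4}{120}\right)^2
\frac{M_0\,y^4T_c^3}{27\pi^5c_s\,m_\phi^4},\qquad
\delta\R\le\frac{66\,T_c^3}{m_\phi(AM_0Y^2)^2}\,\frac{\Lambda^2}{m_\phi m_\chi}.
\end{equation}
Eq.~\eqref{eq:seesaw} gives $AM_0Y^2\ge68M_N$. At worst, therefore, $\Lambda^2$
in Eq.~\eqref{eq:main} is multiplied by $1+0.015\,T_c^3/(m_\phi M_N^2)$. This
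factor is close to one for $m_\phi\gtrsim10^8\GeV\,(\mathrm{GeV}/M_N)^2$, which
includes both examples above. It should be kept when $m_\phi$ is smaller and
$m_\chi$ is not far above $T_c$. The last line of Eq.~\eqref{eq:three} assumes
$\delta\R\ll\R$.

\paragraph{Chirality flips.}
The mass $M_N$ lets each seesaw coupling populate the other chirality, at a
relative rate of order $M_N^2/T^2$~\cite{GL}. Eq.~\eqref{eq:main} uses only the
sum $T_1+T_2$, so its relative correction is at most of order $M_N^2/T_c^2$. The
second line of Eq.~\eqref{eq:three} needs $m_\phi^3\gg T_iM_N^2$. This holds
throughout its window if
$m_\phi\gg1.3\TeV\,(m_\phi/m_\chi)^{1/6}(M_N/100\GeV)^{2/3}$.

\paragraph{Back-reaction.}
The ratio of the DM yield to the equilibrium yield of $\N$ is
$\delta\simeq60\,\mathrm{eV}/m_\chi$. The ratio of dark particles to the heavy
neutrinos actually present at $T\sim m_\phi$ is of order
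$\delta\max(1,m_\phi/T_i)$. This controls both neutrino depletion and DM
annihilation. By Eq.~\eqref{eq:X0}, $\delta\,m_\phi/T_i\sim0.02\,y^2/\epsilon$,
which is small for $m_\phi m_\chi\gtrsim\Lambda^2$. By Eq.~\eqref{eq:seesaw}, it
is also at most of order $10^{-9}m_\phi/m_\chi$, which is small for
$m_\phi m_\chi\lesssim\Lambda^2$.

Inverse decays into $\phi$ redistribute a fraction of the neutrinos of order
$\delta\,\Gamma_\phi/H(m_\phi)$, where $\Gamma_\phi\le y^2m_\phi/8\pi$. This
fraction is at most of order $(10\GeV/m_\chi)^2$, which is why we took
$m_\chi\gtrsim100\GeV$.

\paragraph{Higher orders.}
We have not computed the gauge and top Yukawa corrections to $\Y_\nu$, and we
have ignored the contribution of $\N$ to $g_*$, which is at most about $3\%$.
The former change the coefficient in Eq.~\eqref{eq:Ynu}, and so rescale $X_0$
and $\Lambda$, but leave the scaling $\Y_\nu\propto y^2Y^2$ behind
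Eq.~\eqref{eq:main} intact.

\section{Conclusion}\label{sec:Concl}

We have computed freeze-in through the type Ib neutrino portal when the heavy
neutrino is produced only by its seesaw couplings. At leading order the relic
abundance confines $y^2(Y_1^2+Y_2^2)$ to the interval~\eqref{eq:main}, whose
ends do not depend on those couplings. For $\sqrt{m_\phi m_\chi}$ well above
$\Lambda$ the interval shrinks to a point, so DM remains tied to the seesaw over
the whole range allowed by the neutrino masses. For lighter dark sectors the tie
is lost only in a finite window, in which a single chirality is thermal. The
same inequality gives the lower limit~\eqref{eq:U} on the mixing, which heavy
neutrino searches can test. The main numerical uncertainty is the moment $A$,
which we estimated from SM rates and which places $\Lambda$ at roughly
$100$--$215\TeV$. A calculation of the neutrino production rate in the two
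Higgs doublet plasma would fix it.

\end{document}
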